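\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Ground states with nonlocal Neumann conditions]{A short proof of
nondegeneracy and uniqueness\\ of halfspace ground states\\
with nonlocal Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dipierro, Medina and Valdinoci proved that, for~$s$ near~$1$, the
fractional Schr\"odinger equation in a halfspace with nonlocal Neumann
conditions has only one ground state up to symmetries, and that this
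ground state is nondegenerate.

We give a short proof of both theorems. It rests on the convergence in
operator norm of the nonlocal Neumann Green operator to the classical
one. No positivity, symmetry, boundedness or regularity of the nonlocal
ground states is needed, and dimension two is covered as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Concentrating solutions of nonlinear Schr\"odinger equations are usually
built by perturbing the ground state of a limit problem. The construction
requires this ground state to be nondegenerate: the kernel of the
linearized operator must come only from translations. For the fractional
Laplacian~$(-\Delta)^s$ in~$\R^n$, nondegeneracy and uniqueness were
proved in~\cite{FL} for~$n=1$, in~\cite{FV} for~$s$ near~$1$, and
in~\cite{FLS} in general.

For concentration at the boundary under the nonlocal Neumann condition
of~\cite{DRV}, the natural limit problem is set in a halfspace. When~$s=1$,
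even reflection turns it into the problem in~$\R^n$. When~$s<1$ this
fails, because even functions need not satisfy the exterior condition.
Nondegeneracy and uniqueness in the halfspace were recently obtained,
for~$s$ near~$1$, by Dipierro, Medina and Valdinoci~\cite{DMV}, whose
proof is the only one we know of. Our purpose is to give a simpler one.
\medskip

Let us describe the problem. Throughout the paper we fix
\begin{equation}\label{range}
n\ge2\qquad\text{and}\qquad p>1\quad\text{with}\quad (n-2)p<n+2.
\end{equation}
We set~$\R^n_\pm:=\{(x',x_n)\in\R^{n-1}\times\R:\ \pm x_n>0\}$ and consider
\begin{equation}\label{problem}
\begin{cases}
(-\Delta)^su+u=|u|^{p-1}u&\text{in }\R^n_+,\\
\mathcal N_su=0&\text{in }\R^n_-,
\end{cases}
\qquad
\mathcal N_su(x):=c_{n,s}\int_{\R^n_+}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.
\end{equation}
Here~$c_{n,s}$ is the constant for which~$(-\Delta)^s$, the operator with
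kernel~$c_{n,s}|x-y|^{-n-2s}$, has symbol~$|\xi|^{2s}$. It
satisfies~$c_{n,s}\le C_n(1-s)$, see~\cite[Sections~3 and~4]{DPV}.
The associated scalar product is
\[
(u,v)_{s,+}:=\frac{c_{n,s}}2\iint_{\R^{2n}\setminus(\R^n_-\times\R^n_-)}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy+\int_{\R^n_+}uv\,dx,
\]
and~$H^s_+$ is the space of measurable~$u:\R^n\to\R$
with~$\|u\|_{s,+}^2:=(u,u)_{s,+}<+\infty$.

\begin{definition}
A \emph{ground state} is a minimizer for
\begin{equation}\label{nu}
\nu_s:=\inf\big\{\|u\|_{s,+}^2:\ u\in H^s_+,\
\|u\|_{L^{p+1}(\R^n_+)}=1\big\}.
\end{equation}
\end{definition}

A ground state~$u$ satisfies the Euler--Lagrange equation
\begin{equation}\label{EL}
(u,\varphi)_{s,+}=\nu_s\int_{\R^n_+}|u|^{p-1}u\,\varphi\,dx
\qquad\text{for all }\varphi\in H^s_+,
\end{equation}
that is, $\nu_s^{1/(p-1)}u$ solves~\eqref{problem} weakly. The weak form of
the linearized problem at~$u$ is
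\begin{equation}\label{lin}
(w,\varphi)_{s,+}=p\nu_s\int_{\R^n_+}|u|^{p-1}w\,\varphi\,dx
\qquad\text{for all }\varphi\in H^s_+.
\end{equation}
We prove that there is~$s_\star\in(0,1)$, depending only on~$n$ and~$p$,
for which the following three statements hold.

\begin{theorem}[Nondegeneracy]\label{th:nondeg}
Let~$s\in(s_\star,1)$ and let~$u$ be a ground state.
Then~$\partial_1u,\dots,\partial_{n-1}u$ belong to~$H^s_+$ and form a basis
of the space of solutions~$w\in H^s_+$ of~\eqref{lin}.
\end{theorem}

\begin{theorem}[Uniqueness]\label{th:uniq}
Let~$s\in(s_\star,1)$ and let~$u$, $v$ be ground states.
Then~$v=\pm u(\cdot+a)$ for some~$a\in\R^{n-1}\times\{0\}$.
\end{theorem}

\begin{theorem}[Existence]\label{th:exist}
For~$s\in(s_\star,1)$, the infimum in~\eqref{nu} is attained.
\end{theorem}

Theorems~\ref{th:nondeg} and~\ref{th:uniq} contain the main results
of~\cite{DMV}, namely Theorems~1.2 and~1.3 there, whose assumptions~$n\ge3$
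and~$1<p<\frac{n+2s}{n-2s}$ imply~\eqref{range}. That paper also proves
existence and qualitative properties of ground states for every~$s\in(0,1)$.
We do not use those results, and we make no claim for~$s\le s_\star$.

Let us compare the two proofs. Both perturb from~$s=1$, as in~\cite{FV}.
In~\cite{DMV} one first studies the nonlocal ground states by Moser
iteration, boundary regularity, a Hopf lemma and a rearrangement adapted to
the exterior condition. One then classifies the odd solutions
of~\eqref{lin} and carries out a compactness analysis of the energies
as~$s\nearrow1$. Here these steps are replaced by one linear estimate,
Proposition~\ref{prop:green}: the Green operator of the nonlocal problem
converges in norm to the classical one. The reason is that the error made
by even reflection comes only from interactions across~$\{x_n=0\}$, and
for a function in~$H^2(\R^n)$ these carry energy~$O(1-s)$. The estimate
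turns nonlocal ground states into a minimizing sequence for the
\emph{classical} problem. It also transfers a Fredholm inequality
from~$s=1$ to~$s$ near~$1$, and this inequality gives differentiability,
nondegeneracy and uniqueness. Besides standard functional analysis, we
use only textbook facts on~$-\Delta Q+Q=Q^p$ in~$\R^n$, which are listed in
Section~\ref{sec:asym}.

Several ingredients have precedents. The scheme of Sections~\ref{sec:nondeg}
and~\ref{sec:uniq}, in which a Fredholm lower bound is perturbed and
symmetry is replaced by orthogonality conditions, is close to the one used
by Choi, Hong and Seok~\cite{CHS} for higher-order equations in~$\R^n$,
building on~\cite{Le,We}. The reflection bound~\eqref{cross:even} and the
linear equation~\eqref{difference} for the difference of two minimizers are
used in~\cite{DMV}, and~\eqref{symbol} is a variant of~\cite[Lemma~2.4]{FV}.
Limits of nonlocal Neumann problems on bounded domains are studied
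in~\cite{DRV,Fo,GH}. Closest to Proposition~\ref{prop:green} is the work of
Balzarotti and Fanizza~\cite{BF} on the Cahn--Hilliard equation in bounded
domains. Following~\cite{AH}, they compare the nonlocal solution with an
extension of the local one, assumed to be of class~$H^3$, and split the
error into an interior and a boundary part. We make a similar comparison,
uniformly over data in the unit ball of~$L^2(\R^n_+)$.

Section~\ref{sec:green} contains the linear estimate. In
Section~\ref{sec:asym} we locate the almost minimizers of~\eqref{nu} and
deduce existence. Nondegeneracy and uniqueness follow in
Sections~\ref{sec:nondeg} and~\ref{sec:uniq}.

\section{Convergence of the Green operators}\label{sec:green}

We write~$\|\cdot\|_t$ for the norm of~$L^t:=L^t(\R^n_+)$,
and~$\lan f,g\ran:=\int_{\R^n_+}fg\,dx$. Let~$q:=p+1$, with conjugate
exponent~$q'=q/p$. By~\eqref{range}, we can fix~$s_0\in[\frac34,1)$ and~$r$
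such that
\[
q<r<\frac{2n}{n-2s_0}.
\]
From now on~$s\ge s_0$, and~$C$ denotes constants depending only on~$n$
and~$p$. We include~$s=1$ by setting~$H^1_+:=H^1(\R^n_+)$, with its usual
scalar product, and defining~$\nu_1$ by~\eqref{nu}. The even extension
of~$u|_{\R^n_+}$ is denoted by~$\widetilde u(x):=u(x',|x_n|)$.

For~$s<1$, we separate the interior energy from the interactions across
the boundary:
\begin{align*}
I_s(u,v)&:=\frac{c_{n,s}}2\iint_{\R^n_+\times\R^n_+}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy+\lan u,v\ran,\\
X_s(u,v)&:=c_{n,s}\iint_{\R^n_+\times\R^n_-}
\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy.
\end{align*}
If~$H^s(\R^n)$ is given the scalar product with Fourier
weight~$1+|\xi|^{2s}$, then
\begin{equation}\label{split}
(u,v)_{s,+}=I_s(u,v)+X_s(u,v)\qquad\text{and}\qquad
(\widetilde u,\widetilde v)_{H^s(\R^n)}
=2I_s(u,v)+X_s(\widetilde u,\widetilde v).
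\end{equation}
Reflecting~$y\in\R^n_-$ into~$\R^n_+$ brings it closer to
each~$x\in\R^n_+$, so
\begin{equation}\label{cross:even}
X_s(\widetilde u,\widetilde u)\le2I_s(u,u)\qquad\text{and hence}\qquad
\|\widetilde u\|_{H^s(\R^n)}\le2\|u\|_{s,+}.
\end{equation}
The last bound also holds for~$s=1$.
Since~$1+|\xi|^{2s_0}\le2(1+|\xi|^{2s})$, the Sobolev embedding of the
fixed space~$H^{s_0}(\R^n)$ gives
\begin{equation}\label{sob}
\|u\|_q+\|u\|_r\le C\|\widetilde u\|_{H^{s_0}(\R^n)}\le C\|u\|_{s,+}
\qquad\text{for all }s\in[s_0,1].
\end{equation}
For~$s<1$, the space~$H^s_+$ also embeds continuously
in~$L^2_{\rm loc}(\R^n)$, as one sees by
integrating~$u(y)^2\le2u(x)^2+2(u(x)-u(y))^2$ over~$x\in B_1\cap\R^n_+$
and~$y\in B_R$. By Fatou's lemma, it is therefore complete.

Let~$s\in[s_0,1]$ and let~$f$ belong to~$L^2$ or to~$L^{q'}$. The Riesz
representation theorem defines~$G_sf\in H^s_+$ by
\[
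(G_sf,\varphi)_{s,+}=\lan f,\varphi\ran\qquad\text{for all }\varphi\in H^s_+.
\]
The \emph{Green operator}~$G_s$ is symmetric,
because~$\lan f,G_sg\ran=(G_sf,G_sg)_{s,+}$. By~\eqref{sob},
\begin{equation}\label{Gbound}
\|G_sf\|_q+\|G_sf\|_r\le C\|G_sf\|_{s,+}\le C\|f\|_{q'}.
\end{equation}

\begin{proposition}\label{prop:green}
As~$s\nearrow1$, we have~$\|G_s-G_1\|_{L^{q'}\to L^q}\to0$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. Interactions across the boundary.}
We claim that
\begin{equation}\label{cross}
X_s(v,v)\le C(1-s)\|v\|_{H^2(\R^n)}^2\qquad\text{for all }v\in H^2(\R^n).
\end{equation}
For~$h\in\R^n$ and~$y_n\in\R$, the trace inequality on a horizontal
hyperplane gives
\[
\int_{\R^{n-1}}(v(y+h)-v(y))^2\,dy'\le C\|v(\cdot+h)-v\|_{H^1(\R^n)}^2
\le C\min\{1,|h|^2\}\,\|v\|_{H^2(\R^n)}^2.
\]
If~$y\in\R^n_-$ and~$y+h\in\R^n_+$, then~$y_n$ lies in~$(-h_n,0)$, an
interval of length at most~$|h|$. Thus
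\[
X_s(v,v)\le Cc_{n,s}\|v\|_{H^2(\R^n)}^2
\int_{\R^n}\frac{|h|\min\{1,|h|^2\}}{|h|^{n+2s}}\,dh.
\]
The integral equals~$|\partial B_1|\big(\frac1{3-2s}+\frac1{2s-1}\big)$,
which is bounded for~$s\in[\frac34,1)$. Since~$c_{n,s}\le C(1-s)$, this
proves~\eqref{cross}.

\noindent{\bf Step 2. Data in~$L^2$.}
Let~$f\in L^2$ and~$v:=(1-\Delta)^{-1}\widetilde f$ in~$\R^n$. Then~$v$ is
even in~$x_n$, so it coincides with~$G_1f$ in~$\R^n_+$,
and~$\|v\|_{H^2(\R^n)}\le C\|f\|_2$. For~$\varphi\in H^s_+$, we have
by~\eqref{split}
\[
(v,\varphi)_{s,+}=\tfrac12(v,\widetilde\varphi)_{H^s(\R^n)}
+X_s\big(v,\varphi-\tfrac12\widetilde\varphi\big),
\]
while~$(G_sf,\varphi)_{s,+}=\lan f,\varphi\ran
=\frac12\int_{\R^n}(v-\Delta v)\,\widetilde\varphi\,dx$. Subtracting, and
writing~$\mathcal F$ for the unitary Fourier transform, we obtain
\begin{equation}\label{identity}
(v-G_sf,\varphi)_{s,+}
=\frac12\int_{\R^n}\big(|\xi|^{2s}-|\xi|^2\big)\,\mathcal Fv\,
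\overline{\mathcal F\widetilde\varphi}\,d\xi
+X_s\big(v,\varphi-\tfrac12\widetilde\varphi\big).
\end{equation}
The mean value theorem in the exponent shows that, for all~$t>0$,
\begin{equation}\label{symbol}
|t^{2s}-t^2|\le2(1-s)\,|\log t|\max\{t^{2s},t^2\}
\le C(1-s)(1+t^2)(1+t^{2s})^{1/2}.
\end{equation}
By this and~\eqref{cross:even}, the integral in~\eqref{identity} is bounded
in absolute value by~$C(1-s)\|f\|_2\|\varphi\|_{s,+}$. By the
Cauchy--Schwarz inequality for~$X_s$, \eqref{cross} and~\eqref{cross:even},
the last term is bounded by~$C\sqrt{1-s}\,\|f\|_2\|\varphi\|_{s,+}$.
Choosing~$\varphi:=v-G_sf$ and using~\eqref{sob}, we conclude that
\begin{equation}\label{L2data}
\|(G_s-G_1)f\|_q\le C\|G_sf-v\|_{s,+}\le C\sqrt{1-s}\,\|f\|_2.
\end{equation}

\noindent{\bf Step 3. Data in~$L^{q'}$.}
Let~$g\in L^{q'}$. Since~$G_s-G_1$ is symmetric, \eqref{L2data} gives by
duality the first of the bounds
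\[
\|(G_s-G_1)g\|_2\le C\sqrt{1-s}\,\|g\|_{q'}\qquad\text{and}\qquad
\|(G_s-G_1)g\|_r\le C\|g\|_{q'},
\]
and~\eqref{Gbound} gives the second. As~$2<q<r$, H\"older's inequality
completes the proof.
\end{proof}

\section{Asymptotic analysis and proof of Theorem~\ref{th:exist}}
\label{sec:asym}

We use the following classical facts on the
quotient~$\|v\|_{H^1(\R^n)}^2/\|v\|_{L^q(\R^n)}^2$, valid
under~\eqref{range}. See also the lecture notes~\cite{Fr}.
\begin{itemize}
\item[(C1)] Every minimizing sequence normalized in~$L^q(\R^n)$ has a
subsequence which, after translations, converges in~$H^1(\R^n)$ to a
minimizer; see~\cite{Li} or~\cite[Theorem~1.34]{Wi}.\footnote{The proof is
short. Summing the Sobolev inequality over unit cubes shows that suitable
translates have a nonzero weak limit, and the Brezis--Lieb argument at the
end of this section makes the convergence strong.}
\item[(C2)] The minimizers are the nonzero multiples of the translates of
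one smooth, positive, radial solution~$Q$ of~$-\Delta Q+Q=Q^p$, which decays
exponentially together with its first and second derivatives;
see~\cite{BeL,GNN,Kw}.
\item[(C3)] The solutions~$w\in H^1(\R^n)$ of~$-\Delta w+w=pQ^{p-1}w$ are
the linear combinations of~$\partial_1Q,\dots,\partial_nQ$;
see~\cite{We,Kw} or~\cite[Lemma~2.1]{CGNT}.
\end{itemize}
Even extension multiplies the quotient~$\|v\|_{1,+}^2/\|v\|_q^2$ by the
constant~$2^{1-2/q}$, and~$Q$ is even in~$x_n$. Hence~$U:=Q/\|Q\|_q$
attains~$\nu_1$, and the even extensions of a minimizing sequence
for~$\nu_1$ form a minimizing sequence in~$\R^n$. Testing the equation
of~$Q$ with~$Q$ gives~$\nu_1=\|Q\|_q^{p-1}$, that is,
$\nu_1U^{p-1}=Q^{p-1}$.

We fix the translation and the sign as follows.

\begin{definition}
A function~$u\in L^q$ is \emph{centered} if
\begin{equation}\label{centered}
\lan u,U\ran\ge|\lan u,U(\cdot-a)\ran|
\qquad\text{for all }a\in\R^{n-1}\times\{0\}.
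\end{equation}
\end{definition}

The map~$a\mapsto\lan u,U(\cdot-a)\ran$ is of class~$C^1$ and vanishes at
infinity, so its absolute value has a maximum. Thus every~$u\in L^q$ becomes
centered after a tangential translation and possibly a change of sign.
These operations preserve both norms in~\eqref{nu}. Differentiating
at~$a=0$, we also see that
\begin{equation}\label{ell}
\ell(u):=\big(\lan u,\partial_1U\ran,\dots,\lan u,\partial_{n-1}U\ran\big)
\quad\text{vanishes if $u$ is centered.}
\end{equation}

\begin{proposition}\label{prop:conv}
We have~$\nu_s\to\nu_1$ as~$s\nearrow1$. Moreover, let~$s_j\nearrow1$ and
let~$u_j\in H^{s_j}_+$ be centered, with~$\|u_j\|_q=1$
and~$\|u_j\|_{s_j,+}^2-\nu_{s_j}\to0$. Then~$u_j\to U$ in~$L^q$.
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. Convergence of the infima.}
For~$s\in[s_0,1]$ and~$f\in L^{q'}$,
\[
\lan f,G_sf\ran=\|G_sf\|_{s,+}^2=\sup_{\|\varphi\|_{s,+}=1}\lan f,\varphi\ran^2.
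\]
Taking the supremum over~$f$, we find that
\begin{equation}\label{dual}
\sup_{\|f\|_{q'}=1}\lan f,G_sf\ran
=\sup_{\|\varphi\|_{s,+}=1}\|\varphi\|_q^2=\frac1{\nu_s}.
\end{equation}
So~$\nu_s\to\nu_1$ by Proposition~\ref{prop:green}.

\noindent{\bf Step 2. A classical minimizing sequence.}
Let~$f_j:=|u_j|^{p-1}u_j$, so that~$\|f_j\|_{q'}=\lan f_j,u_j\ran=1$, and
let~$v_j:=\nu_1G_1f_j$. By~\eqref{dual}, we
have~$\|v_j\|_{1,+}^2\le\nu_1$ and
\[
\|u_j-\nu_{s_j}G_{s_j}f_j\|_{s_j,+}^2
=\|u_j\|_{s_j,+}^2-2\nu_{s_j}+\nu_{s_j}^2\lan f_j,G_{s_j}f_j\ran
\le\|u_j\|_{s_j,+}^2-\nu_{s_j}\to0.
\]
Together with~\eqref{sob}, Step~1 and Proposition~\ref{prop:green}, this
gives~$\|u_j-v_j\|_q\to0$. In particular~$\|v_j\|_q\to1$,
and~$v_j/\|v_j\|_q$ is a minimizing sequence for~$\nu_1$. By~(C1) and~(C2),
along a subsequence there are~$\sigma\in\{-1,1\}$ and~$b_j\in\R^n$ such that
\begin{equation}\label{profile}
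\widetilde v_j-\sigma U(\cdot-b_j)\to0\qquad\text{in }H^1(\R^n).
\end{equation}

\noindent{\bf Step 3. Identification of the sign and the translations.}
The function
\[
\gamma(b):=\int_{\R^n}U(x-b)\,U(x)\,dx
=\|U\|_{L^2(\R^n)}^2-\tfrac12\|U(\cdot-b)-U\|_{L^2(\R^n)}^2
\]
is positive and continuous, vanishes at infinity, and is maximal only
at~$b=0$. Hence~$\gamma(b)\to\gamma(0)$ forces~$b\to0$.

Since~$\widetilde v_j$ and~$U$ are even in~$x_n$, \eqref{profile} also holds
with~$b_j-2b_{j,n}e_n$ in place of~$b_j$. Subtracting the two relations
gives~$\gamma(2b_{j,n}e_n)\to\gamma(0)$. So~$b_{j,n}\to0$, and we may
take~$b_{j,n}=0$ in~\eqref{profile}.

Now~$\|u_j-\sigma U(\cdot-b_j)\|_q\to0$, and~\eqref{centered} with~$a:=b_j$
yields~$\sigma\gamma(b_j)\ge\gamma(0)-o(1)$. Therefore~$\sigma=1$
and~$b_j\to0$, so that~$u_j\to U$ in~$L^q$ along the subsequence. The
argument applies to any subsequence of~$u_j$, hence the whole sequence
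converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
By Proposition~\ref{prop:conv}, if~$s$ is close enough to~$1$, then every
centered~$u\in H^s_+$ with~$\|u\|_q=1$ and~$\|u\|_{s,+}^2\le\nu_s+1-s$
satisfies~$\|u-U\|_q\le\frac12$. Fix such an~$s$ and a centered minimizing
sequence~$u_k$ for~\eqref{nu}. By~\eqref{sob} and Rellich's theorem, a
subsequence converges to some~$u$ weakly in~$H^s_+$ and in~$L^q$, and almost
everywhere in~$\R^n_+$. Then~$\|u-U\|_q\le\frac12$, and
so~$\mu:=\|u\|_q^q\in(0,1]$. The Brezis--Lieb lemma~\cite{BrL}
gives~$\|u_k-u\|_q^q\to1-\mu$, whence
\[
\nu_s=\|u\|_{s,+}^2+\lim_{k\to+\infty}\|u_k-u\|_{s,+}^2
\ge\nu_s\big(\mu^{2/q}+(1-\mu)^{2/q}\big).
\]
Since~$q>2$ and~$\nu_s>0$, this forces~$\mu=1$, and~$u$ is a ground state.
\end{proof}

\section{Nondegeneracy and proof of Theorem~\ref{th:nondeg}}
\label{sec:nondeg}

For~$u,v\in L^q$, define
\[
V_s[u,v]:=p\nu_s\int_0^1|tu+(1-t)v|^{p-1}\,dt.
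\]
Let~$m:=q/(p-1)$, so that~$\|Vw\|_{q'}\le\|V\|_m\|w\|_q$. The
map~$u\mapsto|u|^{p-1}$ is continuous from~$L^q$ to~$L^m$,
so~$(u,v)\mapsto V_s[u,v]$ is continuous from~$L^q\times L^q$ to~$L^m$.
Equation~\eqref{lin} reads~$w=G_s(V_s[u,u]w)$. Also, if~$u$ and~$v$ are
ground states, subtracting their equations~\eqref{EL} gives
\begin{equation}\label{difference}
u-v=G_s\big(V_s[u,v]\,(u-v)\big).
\end{equation}
The next estimate applies to both equations.

\begin{proposition}\label{prop:key}
There exists~$\delta\in(0,1-s_0)$, depending only on~$n$ and~$p$, with the
following property. If~$s\in(1-\delta,1)$, $\|u-U\|_q<\delta$
and~$\|v-U\|_q<\delta$, then every~$w\in H^s_+$ with~$w=G_s(V_s[u,v]w)$
satisfies
\[
\|w\|_{s,+}\le C|\ell(w)|.
\]
\end{proposition}

\begin{proof}
\noindent{\bf Step 1. The classical inequality.}
Let~$W:=V_1[U,U]=pQ^{p-1}$ and~$Kw:=G_1(Ww)$. We claim that, for
some~$C_0>0$,
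\begin{equation}\label{fredholm}
\|w\|_q\le C_0\big(\|w-Kw\|_q+|\ell(w)|\big)\qquad\text{for all }w\in L^q.
\end{equation}
Multiplication by~$W$ is compact from~$H^1_+$ to~$L^{q'}$, by Rellich's
theorem and the fact that~$\|W\|_{L^m(\R^n_+\setminus B_R)}\to0$
as~$R\to+\infty$. So~$f\mapsto WG_1f$ is compact on~$L^{q'}$, and its
adjoint~$K$ is compact on~$L^q$.

If~\eqref{fredholm} fails, there are~$w_k$ with~$\|w_k\|_q=1$,
$\|w_k-Kw_k\|_q\to0$ and~$\ell(w_k)\to0$. By compactness, a subsequence
converges in~$L^q$ to some~$w\ne0$ with~$w=Kw\in H^1_+$ and~$\ell(w)=0$.
Testing the equation~$w=Kw$ with~$\psi(x',x_n)+\psi(x',-x_n)$,
for~$\psi\in H^1(\R^n)$, shows that~$\widetilde w$ solves the equation
in~(C3). Since~$\widetilde w$ is even in~$x_n$, we
get~$w=\sum_{i=1}^{n-1}c_i\partial_iU$ for some~$c\in\R^{n-1}$.
Then~$\|w\|_2^2=c\cdot\ell(w)=0$, a contradiction.

\noindent{\bf Step 2. Perturbation.}
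Let~$V:=V_s[u,v]$ and~$w=G_s(Vw)$. In~$\R^n_+$ we have
\[
w-Kw=(G_s-G_1)(Vw)+G_1\big((V-W)w\big),
\]
and therefore, by~\eqref{Gbound},
\[
\|w-Kw\|_q\le\Big(\|G_s-G_1\|_{L^{q'}\to L^q}\|V\|_m+C\|V-W\|_m\Big)\|w\|_q.
\]
Since~$\nu_s\to\nu_1$, the quantity~$\|V-W\|_m$ is as small as we wish
when~$\delta$ is small. By Proposition~\ref{prop:green}, we can then
choose~$\delta$ so that~$\|V\|_m\le C$ and the factor in parentheses is at
most~$1/(2C_0)$. Now~\eqref{fredholm} gives~$\|w\|_q\le2C_0|\ell(w)|$,
and~\eqref{Gbound} gives~$\|w\|_{s,+}\le C\|Vw\|_{q'}\le C\|w\|_q$.
\end{proof}

By Proposition~\ref{prop:conv}, we can fix~$s_\star\in(1-\delta,1)$ such
that Theorem~\ref{th:exist} holds and
\begin{equation}\label{close}
\|u-U\|_q<\delta\quad\text{for every $s\in(s_\star,1)$ and every centered
ground state $u$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:nondeg}]
We may assume that~$u$ is centered. By~\eqref{close} and
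Proposition~\ref{prop:key} with~$v:=u$, the linear map~$\ell$, which takes
values in~$\R^{n-1}$, is injective on the space of solutions
of~\eqref{lin}. This space thus has dimension at most~$n-1$. The
distributions~$\partial_1u,\dots,\partial_{n-1}u$ are linearly independent,
because a nonzero function in~$L^q$ cannot be constant along a tangential
direction. It remains to show that they lie in~$H^s_+$ and
solve~\eqref{lin}.

Let~$i\le n-1$ and, for~$h\ne0$, set~$u_h:=u(\cdot+he_i)$
and~$w_h:=(u_h-u)/h$. Since~$u_h$ is a ground state, \eqref{difference}
gives~$w_h=G_s(V_s[u_h,u]w_h)$, that is,
\begin{equation}\label{quotient}
(w_h,\varphi)_{s,+}=\lan w_h,V_s[u_h,u]\varphi\ran
\qquad\text{for all }\varphi\in H^s_+.
\end{equation}
Moving the difference quotient onto~$U$, we find for~$k\le n-1$ that
\[
|\lan w_h,\partial_kU\ran|
=\frac{|\lan u,\partial_kU(\cdot-he_i)-\partial_kU\ran|}{|h|}
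\le\|\partial_i\partial_kU\|_{q'}.
\]
As~$h\to0$ we have~$u_h\to u$ in~$L^q$, so~$\|u_h-U\|_q<\delta$ for
small~$h$. Proposition~\ref{prop:key} then shows that~$w_h$ is bounded
in~$H^s_+$. Since~$w_h\to\partial_iu$ as distributions in~$\R^n$, it follows
that~$\partial_iu\in H^s_+$ and that~$w_h\rightharpoonup\partial_iu$
in~$H^s_+$, hence also in~$L^q$. Finally,
$V_s[u_h,u]\varphi\to V_s[u,u]\varphi$ in~$L^{q'}$. Letting~$h\to0$
in~\eqref{quotient}, we see that~$\partial_iu$ solves~\eqref{lin}.
\end{proof}

\section{Uniqueness and proof of Theorem~\ref{th:uniq}}\label{sec:uniq}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
After tangential translations and changes of sign, both~$u$ and~$v$ are
centered. Then~$\ell(u-v)=0$ by~\eqref{ell}. By~\eqref{close}
and~\eqref{difference}, Proposition~\ref{prop:key} applies to~$w:=u-v$ and
gives~$u=v$.
\end{proof}

\begin{remark}
Sign and symmetry now follow from uniqueness. Let~$s\in(s_\star,1)$ and
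let~$u$ be the centered ground state. Since~$|u|$ is also a ground state,
Theorem~\ref{th:uniq} shows that~$u$ does not change sign, and
then~$u\ge0$ by~\eqref{centered}. Orthogonal transformations of~$x'$
preserve the class of centered ground states, so~$u$ is radial in~$x'$.
\end{remark}

\end{document}
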